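# A short proof of Powell's theorem on the homology of free Lie algebras in relative degree two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be the free Lie algebra on a rational vector space. Powell computed the part of $H_1(L;L^{\otimes r})$ of polynomial degree $r+2$, confirming a conjecture of Gadish and Hainaut. We give a short proof with no induction on $r$ and no eigenvalue computation. We write the cycle condition as one identity between transpositions, and substitute into it the trivial, sign and two-dimensional representations. The method also extends the theorem to every field of characteristic different from $2$.

## 1. Introduction

Let $V$ be a finite-dimensional $\mathbb Q$-vector space and let $L=\bigoplus_{n\ge1}L_n$ be the free Lie algebra on $V=L_1$. The symmetric group $\mathfrak S_r$ permutes the factors of $L^{\otimes r}$, the $r$th tensor power of the adjoint representation. It therefore acts on
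$$K_r=H_1(L;L^{\otimes r})^{[r+2]},$$
the part of the homology of degree $r+2$ in $V$. Write $\mathbf S_\lambda$ for the Schur functor of a partition $\lambda$.

**Theorem 1** (Powell [P, Theorem 1]). *There are $\mathfrak S_r$-equivariant isomorphisms, natural in $V$,*
$$K_0=0,\qquad K_1\cong\Lambda^3V,\qquad 
K_r\cong \bigl(\Lambda^{r+2}V\boxtimes \mathrm{sgn}_r\bigr)\oplus\bigl(\mathbf S_{(r,1,1)}V\boxtimes\mathrm{triv}_r\bigr)\quad(r\ge2).$$

**Previous work.** Gadish and Hainaut conjectured this formula in the language of configuration spaces of wedges of circles [GH, Conjecture 6.7], supported by computations for up to ten points. The translation between the two settings is explained in [P, §1].

The only previous proof I know is Powell's. After writing down the differential, it has four stages.

1. The decompositions of $\Lambda^3\otimes\Lambda^1$ and $\Lambda^2\otimes\Lambda^2$ are used to construct transition isomorphisms between the components of a cycle. This settles $r=2$ [P, §4].
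2. The two expected summands are embedded in $K_r$ [P, §4].
3. A matching upper bound for $r\ge4$ is proved by induction, using two lemmas on intersections of subfunctors [P, §5].
4. The inductive step fails at $r=3$. That case is settled by decomposing a $20$-dimensional representation of $\mathfrak S_5$ in two ways. A determinant and a trace then give the eigenvalues $(-1\pm\sqrt{-15})/4$ of an operator on a multiplicity space [P, §6].

**What is new.** We replace these four stages by three substitutions into a single identity, $(\star)$ below. The idea is to decompose $K_r$ under $\mathfrak S_r$ first, instead of into Schur functors. Two substitutions compute the sign and trivial parts exactly. The third shows, for all $r\ge3$ at once, that the two-dimensional irreducible representation of $\mathfrak S_3$ does not occur. So the alternating group acts trivially, and there are no other parts.

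The complete proof of Theorem 1 is in §§2–3. Section 4, which that proof does not need, extends the result to odd characteristic and shows that it fails in characteristic $2$.

No result of [P] is assumed. We share with [P] the two-term complex, the separation of its differential into two kinds of components, the observation that one component determines a cycle, and the standard description of a hook Schur functor as a kernel. These are all justified below.

The only facts about Schur functors that we use are the following (see [FH, §6.1] and [M, Chapter I, Appendix A]). They serve only to identify that kernel.

- The $\mathbf S_\lambda$ are simple and pairwise non-isomorphic.
- $\mathbf S_\lambda V=0$ if $\lambda$ has more than $\dim V$ parts.
- Pieri's rule gives $\Lambda^3\otimes\Gamma^{r-1}\cong\mathbf S_{(r,1,1)}\oplus\mathbf S_{(r-1,1,1,1)}$ for $r\geq2$. Here $\Gamma^nV\subset V^{\otimes n}$ is the space of symmetric tensors.

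## 2. The cycle equation

### Alternating tensors

A permutation $\sigma$ acts on tensors on the left, moving the factor in position $p$ to position $\sigma(p)$. A tensor is *alternating* in a set $I$ of positions if every transposition of two elements of $I$ negates it. We identify $\Lambda^nV$ with the alternating tensors in $V^{\otimes n}$ by
$$v_1\wedge\dots\wedge v_n=\sum_\sigma \mathrm{sgn}(\sigma)\,\sigma(v_1\otimes\dots\otimes v_n).$$

If $f$ is alternating in $I$ and $p\notin I$, then
$$f-\sum_{q\in I}(q\,p)f\quad\text{is alternating in } I\cup\{p\}. \tag{1}$$
Indeed, the identity and the transpositions $(q\,p)$ represent the left cosets of $\mathfrak S_I$ in $\mathfrak S_{I\cup\{p\}}$. So the operator in (1) is the wedge product $\Lambda^{|I|}V\otimes V\to\Lambda^{|I|+1}V$ in these positions.

### Chains

The enveloping algebra of $L$ is the tensor algebra $T(V)$, and $0\to V\otimes T(V)\to T(V)\to\mathbb Q\to0$ is a free resolution of the trivial right module. Hence $H_1(L;L^{\otimes r})$ is the kernel of
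$$\partial:V\otimes L^{\otimes r}\to L^{\otimes r},\qquad 
\partial(u\otimes y_1\otimes\dots\otimes y_r)=\sum_j y_1\otimes\dots\otimes[u,y_j]\otimes\dots\otimes y_r .$$
A *chain* will mean an element of degree $r+2$ in $V\otimes L^{\otimes r}$. Thus $K_r$ is the space of *cycles*, the chains killed by $\partial$.

Label the positions of $V^{\otimes(r+2)}$ by $a,b,1,\dots,r$. For $1\le i\le r$ put
$$\phi_i(u\otimes v\otimes x_1\otimes\dots\otimes x_r)=u\otimes x_1\otimes\dots\otimes[v,x_i]\otimes\dots\otimes x_r .$$
In each summand of the space of chains, one factor of $L^{\otimes r}$ is $L_2\cong\Lambda^2V$ and the others are $V$. So every chain can be written uniquely as
$$X=\sum_{i=1}^r\phi_i(X_i),\qquad X_i\in V^{\otimes(r+2)}\text{ alternating in }b,i .$$
We write $\sigma\cdot X$, with a dot, for the action of $\sigma\in\mathfrak S_r$ on chains. From the definition of $\phi_i$,
$$(\sigma\cdot X)_{\sigma(i)}=\sigma X_i. \tag{2}$$

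**Lemma 2.** *A chain $X$ is a cycle if and only if each $X_i$ is alternating in $a,b,i$ and, for all $i\ne j$,*
$$\bigl[1-(a\,j)\bigr]X_i=\bigl[(b\,j)+(i\,j)\bigr]\bigl((i\,j)\cdot X\bigr)_i. \tag{$\star$}$$

*Proof.* Each component of $\partial X$ has either one factor $L_3$ or two factors $L_2$.

The component with $L_3$ in place $i$ is obtained by applying $u\otimes v\otimes w\mapsto[u,[v,w]]$ to the positions $a,b,i$ of $X_i$. By the definition of a free Lie algebra, $L_3$ is the quotient of $V\otimes\Lambda^2V$ by the Jacobi relations
$$u\otimes (v\wedge w)+v\otimes (w\wedge u)+w\otimes (u\wedge v)=u\wedge v\wedge w.$$
So this component vanishes exactly when $X_i$ is alternating in $a,b,i$. Assume this holds for every $i$.

The component with $L_2$ in places $i$ and $j$ is obtained from $X_i+(a\,b)X_j=X_i-X_j$ by bracketing position $b$ with $i$ and position $a$ with $j$. Since $L_2\cong\Lambda^2V$, it vanishes exactly when
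$$\bigl[1-(b\,i)\bigr]\bigl[1-(a\,j)\bigr](X_i-X_j)=0.$$
The two operators commute. The first doubles $X_i$ and the second doubles $X_j$. So the condition is
$$\bigl[1-(a\,j)\bigr]X_i=\bigl[1-(b\,i)\bigr]X_j. \tag{3}$$
Put $h=((i\,j)\cdot X)_i$. By (2), $X_j=(i\,j)h$, and $h$ is alternating in $a,b,i$. Therefore
$$(b\,i)X_j=(b\,i)(i\,j)h=(b\,j)(b\,i)h=-(b\,j)h.$$
So the right side of (3) equals the right side of $(\star)$. ∎

## 3. Proof of Theorem 1

For $r=0$ there are no nonzero chains. For $r=1$, Lemma 2 says that $K_1\cong\Lambda^3V$. Now let $r\ge2$. Let $K^+$ and $K^-$ be the subspaces of $K_r$ on which $\mathfrak S_r$ acts trivially and by the sign character, respectively.

**Step 1. A cycle $X$ is determined by $X_1$.**

Suppose $X_1=0$, and let $j>1$. By (3), $(b\,1)$ fixes $X_j$, while $(a\,b)$ negates it. So $(a\,b)(b\,1)$ negates $X_j$. This permutation has order three, so $X_j=-X_j$ and $X_j=0$. (This is the classical "braid lemma".)

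**Step 2. The sign part.**

Let $X$ be a cycle and let $j>1$. We claim that
$$(1\,j)\cdot X=-X\quad\Longrightarrow\quad X_1\text{ is alternating in }a,b,1,j. \tag{4}$$
Under this hypothesis, $(\star)$ with $i=1$ rearranges to
$$\bigl[1+(1\,j)\bigr]X_1=\bigl[(a\,j)-(b\,j)\bigr]X_1 .$$
Since $(a\,b)X_1=-X_1$, the transposition $(a\,b)$ negates the left side and fixes the right side. Both sides are therefore zero. So $(1\,j)X_1=-X_1$, which proves (4).

If $X\in K^-$, then (4) applies to every $j$, so $X_1\in\Lambda^{r+2}V$. Conversely, given $\omega\in\Lambda^{r+2}V$, set $X_i=\omega$ for all $i$. Both sides of (3) equal $2\omega$, so $X$ is a cycle, and $X\in K^-$ by (2). Thus $X\mapsto X_1$ is an isomorphism
$$K^-\cong\Lambda^{r+2}V .$$

**Step 3. The trivial part.**

Consider the $\mathfrak S_r$-invariant chains $X$ with each $X_i$ alternating in $a,b,i$. By (2), the map $X\mapsto f=X_1$ identifies them with $\Lambda^3V\otimes\Gamma^{r-1}V$; the inverse is given by $X_{\sigma(1)}=\sigma f$.

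For such a chain, $\mathfrak S_r$ permutes the equations $(\star)$ transitively. They therefore reduce to the one with $(i,j)=(1,2)$:
$$\bigl[1-(a\,2)-(b\,2)-(1\,2)\bigr]f=0.$$
This operator is the wedge product, as in (1). Hence
$$K^+\cong Z_r(V):=\ker\Bigl(\Lambda^3V\otimes\Gamma^{r-1}V\xrightarrow{\ \wedge\ }\Lambda^4V\otimes V^{\otimes(r-2)}\Bigr). \tag{5}$$

This kernel is a standard model of $\mathbf S_{(r,1,1)}V$. To check this, note that $Z_r$ is a subfunctor of $\mathbf S_{(r,1,1)}\oplus\mathbf S_{(r-1,1,1,1)}$ by Pieri's rule. It is proper, since $(e_1\wedge e_2\wedge e_3)\otimes e_4^{\otimes(r-1)}$ is not in the kernel for independent vectors $e_1,\dots,e_4$. It is nonzero on $\mathbb Q^3$, since $\Lambda^4\mathbb Q^3=0$, whereas $\mathbf S_{(r-1,1,1,1)}\mathbb Q^3=0$. So $Z_r\cong\mathbf S_{(r,1,1)}$.

**Step 4. There is nothing else.**

Let $r\ge3$, and let $\mathfrak S_3\subset\mathfrak S_r$ permute $1,2,3$. Suppose that $K_r$ contains the two-dimensional irreducible representation of $\mathfrak S_3$, the space of vectors in $\mathbb Q^3$ with coordinate sum zero. The vector $(1,-1,0)$ then gives a nonzero cycle $X$ with
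$$(1\,2)\cdot X=-X,\qquad (1\,3)\cdot X=X-(2\,3)\cdot X .$$

Put $f=X_1$ and $g=(2\,3)f$. By (4), $f$ is alternating in $a,b,1,2$, so $g$ is alternating in $a,b,1,3$. By (2), $((1\,3)\cdot X)_1=f-g$. Thus $(\star)$ with $(i,j)=(1,3)$ reads
$$\bigl[1-(a\,3)\bigr]f=\bigl[(b\,3)+(1\,3)\bigr](f-g)=\bigl[(b\,3)+(1\,3)\bigr]f+2g .$$
Rearranging and subtracting $(2\,3)f=g$ gives
$$\bigl[1-(a\,3)-(b\,3)-(1\,3)-(2\,3)\bigr]f=g. \tag{6}$$
By (1), the left side is alternating in all five positions $a,b,1,2,3$. Hence so is $g$, and so is $f=(2\,3)g$. Equation (6) now says
$$5f=-f.$$
So $f=0$, and $X=0$ by Step 1. This is a contradiction.

Therefore $K_r$ is a sum of trivial and sign representations of $\mathfrak S_3$, and $(1\,2\,3)$ acts trivially on it. The conjugates of $(1\,2\,3)$ generate the alternating group $\mathfrak A_r$, so $\mathfrak A_r$ acts trivially. This also holds for $r=2$, where $\mathfrak A_r$ is the trivial group. Hence, for every $r\ge 2$,
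$$K_r=K^-\oplus K^+ .$$
This splitting and the map $X\mapsto X_1$ are natural in $V$. Steps 2 and 3 now give Theorem 1. ∎

## 4. Other characteristics

The proof never averages over $\mathfrak S_r$, so it adapts to characteristic $p$ even when $p\le r$.

**Theorem 3.** *Over any field of characteristic different from $2$, Theorem 1 holds with $\mathbf S_{(r,1,1)}V$ replaced by the kernel $Z_r(V)$ of (5). This statement is false in characteristic $2$.*

*Proof.* Lemma 2, Steps 1 and 2, and the isomorphism (5) need only that $2$ is invertible. Step 4 needs only that $6$ is invertible. This leaves characteristics $3$ and $2$.

*Characteristic $3$.* It suffices to show, for $r\ge3$, that $(1\,2\,3)$ fixes every cycle $X$. We may assume $(1\,2)\cdot X=\pm X$. Put $f=X_1$ and $g=(2\,3)f$.

Suppose first that $(1\,2)\cdot X=-X$. Then $\mathfrak S_3$ acts by the sign character on
$$Y=X-(1\,3)\cdot X-(2\,3)\cdot X.$$
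By (4), $Y_1$ is alternating in $a,b,1,2,3$. We have $((1\,3)\cdot X)_1=f-g-Y_1$, so the calculation in Step 4 gives (6) with right side $g+2Y_1$. Again $g$ is alternating in all five positions, so $f+g=0$. By Step 1, $(2\,3)\cdot X=-X$. Hence $\mathfrak S_3$ acts on $X$ by the sign character. By conjugation, the same holds for a cycle negated by any transposition in $\mathfrak S_3$.

Suppose next that $(1\,2)\cdot X=X$. The cycle $U=X-(1\,3)\cdot X$ is negated by $(1\,3)$. By the previous paragraph and (4), $U_1$ is alternating in $a,b,1,2,3$. Equation $(\star)$ with $i=1$ and $j=2,3$ gives
$$\bigl[1-(a\,2)-(b\,2)-(1\,2)\bigr]f=0,\qquad \bigl[1-(a\,3)-(b\,3)-(1\,3)\bigr]f=2U_1 .$$
Apply the wedge product $\Lambda^3V\otimes V\otimes V\to\Lambda^5V$ to the first five positions of $f$, using (1) twice. Wedging in position $2$ first gives $0$. Wedging in position $3$ first gives $5\cdot2U_1$. So $10U_1=0$, and $U=0$ by Step 1. Hence $\mathfrak S_3$ fixes $X$.

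In both cases $(1\,2\,3)$ fixes $X$, as required.

*Characteristic $2$.* Take $r=2$ and $\dim V=4$. The bracket is symmetric, so we may form
$$X=\sum u\otimes[v,w]\otimes x,$$
summed over the twelve ways to split a fixed basis into an element $u$, an unordered pair $\{v,w\}$ and an element $x$. Then
$$\partial X=\sum[u,[v,w]]\otimes x+\sum[v,w]\otimes[u,x]=0.$$
The first sum vanishes by the Jacobi identity, and the second by exchanging $u$ and $x$. The nonzero cycle $X$ lies in $V\otimes L_2\otimes L_1$, so $(1\,2)$ does not fix it. But the sign character is trivial in characteristic $2$, so the stated formula would force $\mathfrak S_2$ to act trivially. ∎
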